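\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\Z_{(2)}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cp}{\mathbb{CP}^\infty}
\newcommand{\pntr}{\hat{p}}
\newcommand{\Pntr}{\hat{P}}
\newcommand{\chat}{\hat{c}}
\newcommand{\uhat}{\hat{u}}
\newcommand{\vhat}{\hat{v}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short computation in $ER(2)$-cohomology]
{A short computation of the $ER(2)$-cohomology of ${\sf X}^n \cp$ and $BU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

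\begin{abstract}
Kitchloo, Lorman and Wilson determined the Bockstein spectral sequence for
the second real Johnson-Wilson cohomology of products of infinite complex
projective spaces and of $BU(n)$. We give a short proof of their main
theorems. Over each residue field of characteristic two, complex
conjugation permutes a basis, and the homology of the first differential
can be read off from the fixed basis elements. Nakayama's lemma then
gives the integral result.
\end{abstract}


\maketitle

\section{Introduction}

At the prime $2$, the second Johnson-Wilson theory has
\[
E(2)^* \cong \Zp[v_1,v_2^{\pm 1}], \qquad |v_1|=-2,\quad |v_2|=-6 .
\]
Complex conjugation acts on $E(2)$ by an involution $c$, whose homotopy
fixed points form the real Johnson-Wilson theory $ER(2)$ of Hu and Kriz,
\cite{HK}. Kitchloo and Wilson, \cite{KWfib}, constructed a fibration
\[
\Sigma^{17}ER(2) \xrightarrow{\ x\ } ER(2) \lra E(2), \qquad 2x=0=x^7 .
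\]
Its exact couple yields a Bockstein spectral sequence that starts from
$E(2)^*(X)$, and in which the image of $d_r$ gives the $x^r$-torsion
generators of $ER(2)^*(X)$. It has been worked out for real projective
spaces, \cite{KWP}, for $BO(q)$, \cite{KWBO}, and, by Lorman, for $\cp$,
\cite{Lor}.

In \cite{KLW}, Kitchloo, Lorman and Wilson computed it for $\wedge^n\cp$
and $MU(n)$. These are the stable summands of products of copies of $\cp$
and of the spaces $BU(n)$, \cite{MP}. Nearly all of their work goes into
$d_1$. They use an auxiliary spectral sequence with $n+1$ stages, and for
$MU(n)$ they follow the lead terms of symmetric functions through it by a
long induction with many cases.

The purpose of this paper is to prove their main theorems without the
auxiliary spectral sequence. We choose a basis that conjugation permutes.
Such a basis passes directly to tensor powers and to symmetric functions,
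and only its fixed elements contribute to the homology of $d_1$.

We use the notation of \cite{KLW}. The periodicity class
$\vhat_2=v_2^{-8}$ is set equal to $1$, so degrees are read modulo $48$.
The elements $\vhat_1=v_1v_2^{-3}$ and $w=\vhat_1v_2^4$ come from
$ER(2)^*$. The Conner-Floyd Chern classes are rescaled to
$\chat_k=v_2^{3k}c_k$, of degree $-16k$, and $\uhat_i$ denotes $\chat_1$ on
the $i$-th copy of $\cp$. Put
\[
\pntr_i=\uhat_i\,c(\uhat_i), \qquad \Pntr_k=\chat_k\,c(\chat_k).
\]
These classes lift to $ER(2)$-cohomology (lemma \ref{lift}). The
cohomology of $\wedge^n\cp$ and $MU(n)$ is always reduced. Braces enclose
free generators, and $v_2^{0,4}$, for example, abbreviates the list
$1,v_2^4$. The {\bf order} of a power series in the $\uhat_i$ is the
least total exponent of the $\uhat_i$ that occurs in it. Thus $\chat_k$
has order $k$ and $\Pntr_k$ has order $2k$.

The next four results are Theorems 1.1--1.4 of \cite{KLW}.

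\begin{thm}\label{smash}
For $\wedge^n\cp$, $n\ge 1$, the Bockstein spectral sequence has
\begin{align*}
E_1 &= \Zp[\vhat_1][[\uhat_1,\ldots,\uhat_n]]\{v_2^{0-7}\uhat_1\cdots\uhat_n\},\\
E_2=E_3 &= \F[[\pntr_n]]\{v_2^{0,2,4,6}\pntr_1\cdots\pntr_n\},\\
E_4=\cdots=E_7 &= \F\{v_2^{0,4}\pntr_1\cdots\pntr_n\}.
\end{align*}
The $x^3$-torsion and $x^7$-torsion generators are, respectively,
\[
\F[[\pntr_n]]\{v_2^{0,4}\pntr_1\cdots\pntr_{n-1}\pntr_n^2\}
\quad\text{and}\quad
\F\{\pntr_1\cdots\pntr_n\}.
\]
\end{thm}

\begin{thm}\label{even}
For $MU(2m)$, $m\ge1$, the Bockstein spectral sequence has
\begin{align*}
E_1 &= \Zp[\vhat_1][[\chat_1,\ldots,\chat_{2m}]]\{v_2^{0-7}\chat_{2m}\},\\
E_2=E_3 &= \F[\vhat_1][[\Pntr_2,\Pntr_4,\ldots,\Pntr_{2m}]]\{v_2^{0,2,4,6}\Pntr_{2m}\},\\
E_4=\cdots=E_7 &= \F[[\Pntr_2,\Pntr_4,\ldots,\Pntr_{2m}]]\{v_2^{0,4}\Pntr_{2m}\}.
\end{align*}
The $x^3$-torsion and $x^7$-torsion generators are, respectively,
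\[
\F[\vhat_1][[\Pntr_2,\Pntr_4,\ldots,\Pntr_{2m}]]\{\vhat_1\Pntr_{2m},w\Pntr_{2m}\}
\quad\text{and}\quad
\F[[\Pntr_2,\Pntr_4,\ldots,\Pntr_{2m}]]\{\Pntr_{2m}\}.
\]
\end{thm}

\begin{thm}\label{odd}
For $0\le b\le m$, write
\[
L_b=\F[[\Pntr_2,\Pntr_4,\ldots,\Pntr_{2b},\Pntr_{2b+1},\Pntr_{2b+3},\ldots,\Pntr_{2m+1}]].
\]
For $MU(2m+1)$, $m\ge0$, the Bockstein spectral sequence has, additively,
\begin{align*}
E_1 &= \Zp[\vhat_1][[\chat_1,\ldots,\chat_{2m+1}]]\{v_2^{0-7}\chat_{2m+1}\},\\
E_2=E_3 &= L_m\{v_2^{0,2,4,6}\Pntr_{2m+1}\}\oplus
\bigoplus_{0\le b<m}L_b\{v_2^{0,2,4,6}\Pntr_{2b+1}\Pntr_{2m+1}\},\\
E_4=\cdots=E_7 &= \F[[\Pntr_2,\Pntr_4,\ldots,\Pntr_{2m}]]\{v_2^{0,4}\Pntr_{2m+1}\}.
\end{align*}
The $x^3$-torsion generators have a basis given, up to terms of higher
order, by the monomials of
\[
\bigoplus_{0\le b\le m}L_b\{v_2^{0,4}\Pntr_{2b+1}\Pntr_{2m+1}\}.
\]
The $x^7$-torsion generators are
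$\F[[\Pntr_2,\Pntr_4,\ldots,\Pntr_{2m}]]\{\Pntr_{2m+1}\}$.
\end{thm}

\begin{thm}\label{inj}
The map $ER(2)^{8*}(X)\to E(2)^{8*}(X)$ is injective when $X$ is
$\wedge^n\cp$ or $MU(n)$.
\end{thm}

\begin{remark}
In \cite{KLW} these descriptions are given for associated graded objects.
Here they describe the groups $E_r$ themselves, and associated graded
versions follow (remark \ref{graded}). The body of \cite{KLW} also lists
lead terms for the $x^1$-torsion generators. Those lists are not part of
the theorems above and we do not rederive them. We describe the
$x^1$-torsion generators in a different way in remark \ref{xone}.
\end{remark}

No result of \cite{KLW} is used, but several ideas come from earlier
work. The series $\xi$ of lemma \ref{xi} and the case $n=1$ are Lorman's,
\cite{Lor}. Deducing the higher differentials from those for a point is
the method of \cite{KWBO,Lor,KLW}. The closest precedent we know for our
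basis is in the work of Bhattacharya and Chatham, \cite{BC}, who use the
fact that the Morava $K$-theory of $\cp$ is free, apart from a finite
summand, under a subgroup of prime order of the stabilizer group.
Computing Tate cohomology from the fixed points of a permuted basis is
classical.

Section \ref{prelim} collects the background and section \ref{outline}
turns $d_1$ into algebra. The basis appears in section \ref{basis}. We
treat the differentials for both spaces together in sections \ref{done}
and \ref{dthree}, finish $\wedge^n\cp$ in section \ref{secsmash}, and
finish $MU(n)$ in sections \ref{restrict} and \ref{secmu}.

\section{Preliminaries}\label{prelim}

We quote the following general properties of the untruncated Bockstein
spectral sequence. For the ring structure on the $ER(2)$-cohomology of
spaces, see \cite{KLWmult}.

\begin{thm}[{\cite[Theorem 4.2]{KWP}, \cite[Theorems 2.1 and 3.1]{KWBO}}]
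\label{bss}
Let $M=ER(2)^*(X)$.
\begin{enumerate}
\item $E_1=E(2)^*(X)$, $E_8=0$, and $d_r$ has degree $17r+1$.
\item $d_1=v_2^{-3}(1-c)$, where $c(v_i)=-v_i$.
\item The image of $d_r$ is $(\ker x^r+xM)/(\ker x^{r-1}+xM)$, the group
of {\bf $x^r$-torsion generators}.
\item For a point, $d_3(v_2^{0,4})=0$, $d_3(v_2^2)=\vhat_1v_2^4$,
$d_3(v_2^6)=\vhat_1$, and $d_7(v_2^4)=1$.
\item Multiplication by an element of $M$ maps the spectral sequence for
a point to the one for $X$.
\end{enumerate}
\end{thm}

From now on we write $v,u,p$ for $\vhat_1,\uhat,\pntr$, and $\bar a$ for
$c(a)$. Put
\[
\Lambda=\Zp[v],\qquad R=\Lambda/(2)=\F[v].
\]
Conjugation fixes $\Lambda$. By \cite[Lemma 4.1]{Lor},
$\bar u=[-1]_{\hat F}(u)$, where $\hat F$ is the rescaled formal group
law. It is defined over $\Lambda$ and has
$[2]_{\hat F}(u)=2u+_{\hat F}vu^2+_{\hat F}u^4$.

A {\bf basis} will always be a topological one: it has finitely many
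members of each order, and every element is uniquely a possibly infinite
linear combination of them. If $c$ acts on an $\F$-vector space $V$, then
$\partial=1+c$ has square zero, and we set
\[
H(V)=\ker\partial/\im\partial .
\]

The next lemma contains all that we need from the formal group law.

\begin{lemma}[{compare \cite[Section 6]{Lor}}]\label{xi}
Work over $R$.
\begin{enumerate}
\item The element $u+\bar u$ is a power series $\xi(p)=pf(p)$, with
$f(p)\equiv v+p$ modulo $(vp,p^2)$.
\item In $D_n=R[[p_1,\ldots,p_n]]/(f(p_1),\ldots,f(p_n))$, each $p_i$ is a
unit multiple of $v$. The map $\F[[p_n]]\to D_n$ is onto, and it is an
isomorphism for $n=1$.
\item $H(uR[[u]])=D_1\{p\}=\F[[p]]\{p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u=\bar u+_{\hat F}[2]_{\hat F}(u)$, the series $\xi=u+\bar u$ is
$[2]_{\hat F}(u)$ times a series with constant term $1$. Thus
$\xi\equiv vu^2$ modulo $(u^3)$, and $\xi\equiv u^4$ modulo $(v,u^5)$.
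As $p=u^2+\cdots$, the ring $R[[u]]$ is free over $R[[p]]$ on $1$ and $u$.
Since $\partial u=\xi\ne0$, its invariants are $R[[p]]$. They include
$\xi$, which proves (1).

By (1), $f=v(1+ap)+p(1+bp)$ for some $a,b\in R[[p]]$, and both brackets are
units. So $(v)=(p_1)=\cdots=(p_n)$ in $D_n$. The ring $D_n$ is complete
with respect to this ideal and the quotient is $\F$, so $\F[[p_n]]$ maps
onto it. A non-zero multiple of $f$ has its lowest coefficient divisible
by $v$, so it does not lie in $\F[[p]]$. This proves (2).

For (3), $uR[[u]]$ is free over $R[[p]]$ on $u$ and $p$, with
$\partial u=fp$ and $\partial p=0$.
\end{proof}

We also need a supply of permanent cycles.

\begin{lemma}\label{lift}
The classes $p_i$ and $\Pntr_k$ lift to $ER(2)^*({\sf X}^n\cp)$ and
$ER(2)^*(BU(n))$. All elements of
\[
\Lambda[[p_1,\ldots,p_n]]\{p_1\cdots p_n\}
\quad\text{and}\quad
\Lambda[[\Pntr_1,\ldots,\Pntr_n]]\{\Pntr_n\}
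\]
lift to $ER(2)^*(\wedge^n\cp)$ and $ER(2)^*(MU(n))$, respectively.
\end{lemma}

\begin{proof}
Let $Y$ be a pointed space, with trivial $\Z/(2)$-action, and let
$a\in\widetilde{MU}{}^{2k}(Y)$. Real cobordism $M\mathbb R$ is a
commutative equivariant ring spectrum. So the norm of
\cite[Section 2.3]{HHR}, pulled back along the diagonal of $Y$, gives a
reduced class in $M\mathbb R^{2k(1+\sigma)}(Y)$ with underlying class
$\pm a\,c(a)$. Here $\sigma$ is the sign representation. The equivariant
Johnson-Wilson theory has a unit of degree $-17-\sigma$ with underlying
class $v_2^3$, \cite{KWfib}. Map the norm to that theory and multiply by
the $2k$-th power of this unit. Up to sign, we obtain a reduced class in
$ER(2)^{-32k}(Y)$ lifting $v_2^{3k}a\cdot c(v_2^{3k}a)$.

Apply this to the Chern classes, and to the Thom classes of $\wedge^n\cp$
and $MU(n)$. The cohomology of a Thom space is a module over that of its
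base, so all finite sums in the statement lift. Over a finite skeleton of
the base, the lifts of $p_i$ and $\Pntr_k$ are nilpotent, so an infinite
sum defines compatible classes on the skeleta of the Thom space. By the
Milnor sequence they come from a class on the whole Thom space. This is
the required lift, because the $E(2)$-cohomology is detected on skeleta.
\end{proof}

\section{An outline of the approach}\label{outline}

Let $X$ be $\wedge^n\cp$ or $MU(n)$. Let $G$ be the trivial group in the
first case and the symmetric group $\Sigma_n$ in the second. For a
quotient ring $K$ of $\Lambda$, define
\begin{gather*}
A_K=K[[u_1,\ldots,u_n]]^G\{u_1\cdots u_n\},\\
S_K=K[[p_1,\ldots,p_n]]^G,\qquad N_K=S_K\{p_1\cdots p_n\}\subset A_K .
\end{gather*}
Each has a basis of orbit sums of monomials, so these constructions
commute with reducing $K$ modulo an element. Conjugation is $S_K$-linear
and fixes $N_K$ pointwise.

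The splitting principle identifies $\chat_k$ with the $k$-th elementary
symmetric function of the $u_i$, and gives
\[
E(2)^{16*}(X)=A_\Lambda,\qquad E_1=E(2)^*(X)=A_\Lambda\{v_2^{0-7}\}.
\]
This is the $E_1$ of the theorems. For $a\in A_\Lambda$ we have
$d_1(v_2^ja)=v_2^{j-3}(a-(-1)^j\bar a)$. Hence
\begin{equation}\label{tate}
E_2=\hat H^0\{v_2^{0,2,4,6}\}\oplus\hat H^1\{v_2^{1,3,5,7}\},
\end{equation}
where $\hat H^0=\ker(1-c)/\im(1+c)$ and $\hat H^1=\ker(1+c)/\im(1-c)$ are
the Tate cohomology groups of $A_\Lambda$.

We first compute $H(A_K)$ for the residue fields $K$ of $R$, and find that
it is spanned by $N_K$. Nakayama's lemma carries this over to $R$, and it
follows that $\hat H^1=0$ and $\hat H^0=H(A_R)$. To find the relations
among the elements of $N_R$, we make a substitution in the variables
$u_i$.

\section{The basis}\label{basis}

Let $\pi\in R$ be an irreducible polynomial, and let $K$ be the finite
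field $R/(\pi)$. By lemma \ref{xi}, $\xi\in K[[u]]$ has order $2$ if
$\pi\ne v$, and order $4$ if $\pi=v$. Put
\[
\cB=\{up^i,\ \bar up^i : i\ge0\},\qquad \cO=\{\xi p^i: i\ge0\},
\]
and {\em when $\pi=v$, add the element $p$ to both sets}. Conjugation
permutes $\cB$, and $\cO$ is the set of its orbit sums.

The set $\cO$ has exactly one element of each positive even order, and
the $up^i$ supply one of each odd order. So $\cO$ is a basis of
$pK[[p]]$, and $\cB$ is a basis of $uK[[u]]$.

If $\alpha$ is a multiset of $n$ elements of $\cB$, or of $\cO$, let
\[
s_\alpha=\sum b_1(u_1)\,b_2(u_2)\cdots b_n(u_n),
\]
summed over the distinct orderings $(b_1,\ldots,b_n)$ of $\alpha$. Call a
multiset of elements of $\cO$ {\bf paired} if every $\xi p^i$ occurs in it
an even number of times. There is no condition on the extra element $p$.

\begin{prop}\label{field}
The map $N_K\to H(A_K)$ is onto. For $MU(n)$, the $s_\beta$ with $\beta$
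paired form a basis of $H(A_K)$.
\end{prop}

\begin{proof}
Suppose $c$ permutes a basis of a $K$-vector space $V$. The sums
$b+\bar b$ over the free orbits form a basis of $\im\partial$, and
together with the fixed elements they form a basis of $\ker\partial$. So
the fixed elements form a basis of $H(V)$.

For $\wedge^n\cp$, the products $b_1(u_1)\cdots b_n(u_n)$ with
$b_i\in\cB$ are a permuted basis of $A_K$. None is fixed if $\pi\ne v$,
and only $p_1\cdots p_n$ is fixed if $\pi=v$.

For $MU(n)$, the $s_\alpha$ with $\alpha$ a multiset in $\cB$ are a basis
of $A_K$, and $c(s_\alpha)=s_{\bar\alpha}$. Say that $\alpha$ lies over
$\beta$ if replacing each member of $\alpha$ by its orbit sum gives
$\beta$. Multiplying out, we find
\[
s_\beta=\sum_{\alpha\text{ over }\beta}s_\alpha .
\]
Now $\alpha=\bar\alpha$ exactly when $up^i$ and $\bar up^i$ occur equally
often for each $i$. So there is one fixed $\alpha$ over each paired
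$\beta$, and none over any other $\beta$. For paired $\beta$, the
remaining terms of the sum fall into conjugate pairs, so $s_\beta$ is
homologous to the fixed $s_\alpha$. Thus these $s_\beta$ form a basis of
$H(A_K)$, and they lie in $N_K$.
\end{proof}

\section{Computing $d_1$}\label{done}

Write $H=H(A_R)$ and $S=S_R$. The ring $S$ is a power series ring over
$R$, on the $p_i$ or on their elementary symmetric functions, so it is
Noetherian. The ring $R[[u_1,\ldots,u_n]]$ is finite over
$R[[p_1,\ldots,p_n]]$, and hence over $S$. So its subquotient $H$ is a
finitely generated $S$-module.

Every maximal ideal of $S$ contains the power series variables, and
therefore contains an irreducible $\pi\in R$. Nakayama's lemma now gives,
for any $S$-submodule or quotient module $C$ of $H$,
\begin{equation}\label{nak}
C=\pi C\ \text{ for all irreducible }\pi\in R
\quad\Longrightarrow\quad C=0 .
\end{equation}

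\begin{prop}\label{etwo}
Let $X$ be $\wedge^n\cp$ or $MU(n)$.
\begin{enumerate}
\item Each irreducible $\pi\in R$ acts injectively on $H$, and
$H/\pi H=H(A_{R/(\pi)})$.
\item The map $N_R\to H$ is onto.
\item $\hat H^1=0$ and $\hat H^0=H$. Thus $E_2=H\{v_2^{0,2,4,6}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K=R/(\pi)$. The short exact sequence
$0\to A_R\xrightarrow{\pi}A_R\to A_K\to0$ gives an exact sequence
\[
H\xrightarrow{\ \pi\ }H\lra H(A_K)\lra H\xrightarrow{\ \pi\ }H .
\]
By proposition \ref{field}, the composite $N_R\to H\to H(A_K)$ is onto.
This proves (1). It also shows that the cokernel $C$ of $N_R\to H$ has
$C=\pi C$, so (2) follows from \eqref{nak}.

The Tate groups are killed by $2$, so
$0\to A_\Lambda\xrightarrow{2}A_\Lambda\to A_R\to0$ gives
\[
0\lra\hat H^0\lra H\lra\hat H^1\lra0 .
\]
Elements of $N_R$ lift to $N_\Lambda$, which consists of invariants. By
(2), $\hat H^0\to H$ is therefore onto. With \eqref{tate}, this proves
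(3).
\end{proof}

\section{Computing $d_3$ and $d_7$}\label{dthree}

The hypothesis of the next result will follow from lemma \ref{lift} as
soon as we have a basis of $H$.

\begin{prop}\label{higher}
Suppose every element of $H$ has a representative that lifts to
$ER(2)^*(X)$. Then
\[
E_2=E_3=H\{v_2^{0,2,4,6}\},\qquad E_4=\cdots=E_7=(H/vH)\{v_2^{0,4}\}.
\]
The $x^3$-torsion generators are $vH\{v_2^{0,4}\}$, and the $x^7$-torsion
generators are $H/vH$. The map $ER(2)^{8*}(X)\to E(2)^{8*}(X)$ is
injective.
\end{prop}

\begin{proof}
The differential $d_2$ has odd degree, so it vanishes. For $h\in H$,
parts (4) and (5) of theorem \ref{bss} give
\[
d_3(hv_2^{0,4})=0,\qquad d_3(hv_2^2)=vh\,v_2^4,\qquad d_3(hv_2^6)=vh .
\]
Since $v$ acts injectively on $H$, this gives $E_4$ and the image of
$d_3$. As $E_4$ lies in degrees $8*$, we have $d_4=d_5=d_6=0$. Finally,
$d_7(hv_2^4)=h$ and $d_7(h)=0$.

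Let $M=ER(2)^*(X)$. The kernel of $M\to E(2)^*(X)$ is $xM$, which is
filtered with quotients $x^jM/x^{j+1}M$, $1\le j\le6$. Multiplication by
$x^j$ identifies $M/(\ker x^j+xM)$ with the $j$-th quotient. The former
group is built from the $x^r$-torsion generators with $r>j$, and these
lie in degrees $8*$. So the $j$-th quotient lies in degrees $8*-j$, and
$xM$ vanishes in degrees $8*$.
\end{proof}

\section{The $\wedge^n\cp$ theorems}\label{secsmash}

\begin{proof}[Proofs of theorem \ref{smash}, and of theorem \ref{inj} for
$\wedge^n\cp$]
By proposition \ref{etwo}, $H$ is generated over $R[[p_1,\ldots,p_n]]$ by
$p_1\cdots p_n$. Since
\[
f(p_i)\,p_1\cdots p_n=\partial\Big(u_i\prod_{j\ne i}p_j\Big),
\]
the action factors through $D_n$. By lemma \ref{xi}, $vH=p_nH$, and every
element of $H$ has the form $g(p_n)\,p_1\cdots p_n$ with $g\in\F[[p_n]]$.
Setting all the $u_i$ equal to $u$ sends this element to $g(p)p^n$ in
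$H(uR[[u]])=\F[[p]]\{p\}$, so $g$ is unique. Thus
\[
H=\F[[p_n]]\{p_1\cdots p_n\}.
\]
Now apply lemma \ref{lift} and proposition \ref{higher}.
\end{proof}

\begin{remark}
Take $j=4$ and $j=6$ in the proof of proposition \ref{higher}. We recover
the observation of \cite{KLW} that the kernel of
$ER(2)^*(\wedge^n\cp)\to E(2)^*(\wedge^n\cp)$ is
$\F\{x^4p_1\cdots p_n\}$ in degrees $4*$, and $\F\{x^6p_1\cdots p_n\}$ in
degrees $8*-6$.
\end{remark}

\section{A restriction map for $MU(n)$}\label{restrict}

Let $X=MU(n)$, with $n=2m$ or $n=2m+1$. We restrict to sums of conjugate
pairs of line bundles, with one line left over if $n$ is odd. In other
words, let $\rho$ be the substitution
\[
(u_1,\ldots,u_n)\longmapsto
\begin{cases}
(y_1,\bar y_1,\ldots,y_m,\bar y_m) & n=2m,\\
(y_1,\bar y_1,\ldots,y_m,\bar y_m,u) & n=2m+1.
\end{cases}
\]
It commutes with conjugation. Put $z_i=y_i\bar y_i$, which has order $2$,
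and let $q_j$ be the $j$-th elementary symmetric function of
$z=(z_1,\ldots,z_m)$, with $q_0=1$. Modulo $2$ we have
\begin{align}
\rho\Big(\sum_k\chat_kt^k\Big)
&=(1+ut)\prod_{i=1}^m\big(1+\xi(z_i)t+z_it^2\big),\label{rhoc}\\
\rho\Big(\prod_{i=1}^n(1+p_it)\Big)
&=(1+pt)\sum_{j=0}^m q_j^2t^{2j},\label{rhop}
\end{align}
where the first factor on the right is omitted for even $n$.

Let $K$ be $R$ or one of its residue fields $R/(\pi)$. By \eqref{rhoc},
$\rho$ maps $A_K$ into
\[
A'_K=K[[z]]\quad(n\text{ even}),\qquad
A'_K=uK[[z,u]]\quad(n\text{ odd}).
\]
Conjugation fixes the $z_i$. For even $n$ this means $H(A'_K)=K[[z]]$.
For odd $n$, the module $A'_K$ is free over $K[[z,p]]$ on $u$ and $p$,
with $\partial u=fp\ne0$, so $H(A'_K)=(K[[z,p]]/(f))\{p\}$. By lemma
\ref{xi}, this is $\F[[z,p]]\{p\}$ for $K=R$, and $\F[[z]]\{p\}$ for
$K=R/(v)$.

In both cases $H(A'_R)$ has no $R$-torsion. For odd $n$ this is because
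$v$ acts as a unit multiple of $p$, so that $R\to\F[[p]]$ is injective.

\begin{prop}\label{image}
The map $\rho\colon H\to H(A'_R)$ is injective, with image
\[
T=\begin{cases}
R[[q_1^2,\ldots,q_m^2]]\{q_m^2\} & n=2m,\\
\F[[p,q_1^2,\ldots,q_m^2]]\{pq_m^2\} & n=2m+1.
\end{cases}
\]
\end{prop}

\begin{proof}
By proposition \ref{etwo}(2), the image is that of $N_R$, which is $T$ by
\eqref{rhop}.

We prove injectivity first over $K=R/(\pi)$, using the basis of
proposition \ref{field}. If $n=2m$, a paired multiset $\beta$ is the
double of a multiset $\gamma$ of $m$ elements of $\cO$. If $n=2m+1$,
paired multisets exist only for $\pi=v$, and each is such a double
together with one more copy of $p$.

The group $(\Z/(2))^m$ acts on the orderings of $\beta$ by interchanging
the places $2i-1$ and $2i$. Elements of $\cO$ take the same value at
$y_i$ and $\bar y_i$, so the terms of $s_\beta$ in one orbit have the same
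image under $\rho$. In characteristic $2$ only the fixed orderings
contribute, and therefore
\[
\rho(s_\beta)=s_\gamma(y_1,\ldots,y_m)^2\quad(n\text{ even}),\qquad
\rho(s_\beta)=p\,s_\gamma(y_1,\ldots,y_m)^2\quad(n\text{ odd}).
\]
The $s_\gamma$ form a basis of the symmetric series in $K[[z]]$. Since $K$
is perfect, their squares satisfy no linear relation, finite or infinite.
So $H(A_K)\to H(A'_K)$ is injective.

Now let $C$ be the kernel of $\rho$ on $H$, an $S$-submodule, and let
$h\in C$. By what we have just shown, $h$ maps to zero in
$H(A_K)=H/\pi H$. So $h=\pi h'$. As $H(A'_R)$ has no $\pi$-torsion,
$h'\in C$. Thus $C=\pi C$ for every $\pi$, and $C=0$ by \eqref{nak}.
\end{proof}

\section{The $MU(n)$ theorems}\label{secmu}

It remains to express proposition \ref{image} in terms of the $\Pntr_k$.

\begin{proof}[Proofs of theorems \ref{even} and \ref{odd}, and of theorem
\ref{inj} for $MU(n)$]
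Each $\xi(z_i)$ has order at least $2$. So, by \eqref{rhoc}, the terms of
lowest order in $\rho(\chat_{2j})$ and, for odd $n$, in
$\rho(\chat_{2j+1})$ are $q_j$ and $uq_j$. Hence
\begin{equation}\label{lead}
\rho(\Pntr_{2j})=q_j^2+\cdots,\qquad
\rho(\Pntr_{2j+1})=pq_j^2+\cdots\quad(n\text{ odd}),
\end{equation}
where the dots have higher order.

A monomial in the $\Pntr_k$ that is divisible by $\Pntr_n$ defines a class
in $H$. Its image lies in $T$, with lowest term given by \eqref{lead}.
Suppose the lowest terms of a family of such monomials run exactly once
through the monomial basis of $T$. Then their images form a basis of $T$,
by successive approximation. So the family is a basis of $H$ by
proposition \ref{image}, and lemma \ref{lift} allows us to apply
proposition \ref{higher}.

For $n=2m$, the monomials in $\Pntr_2,\Pntr_4,\ldots,\Pntr_{2m}$ divisible
by $\Pntr_{2m}$ are such a family over $R$. Thus
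\[
H=R[[\Pntr_2,\Pntr_4,\ldots,\Pntr_{2m}]]\{\Pntr_{2m}\},
\]
and theorem \ref{even} follows, since $w=vv_2^4$.

For $n=2m+1$, take the monomials divisible by $\Pntr_{2m+1}$ in which
{\em every even subscript is smaller than every odd subscript}. These are
such a family over $\F$. Indeed, consider a monomial of $T$ in which $p$
has exponent $a\ge1$. List its factors $q_j^2$, with repetitions, in
decreasing order of $j$, and continue the list with copies of $q_0^2=1$.
Replace $q_j^2$ by $\Pntr_{2j+1}$ in the first $a$ places and by
$\Pntr_{2j}$ in the others, where $\Pntr_0=1$. The product is the unique
member of the family with the given lowest term.

The members with $a=1$ are the monomials of
\begin{equation}\label{aone}
\F[[\Pntr_2,\Pntr_4,\ldots,\Pntr_{2m}]]\{\Pntr_{2m+1}\}.
\end{equation}
Those with $a\ge2$ and least odd subscript $2b+1$ are the monomials of
\begin{equation}\label{atwo}
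L_b\{\Pntr_{2b+1}\Pntr_{2m+1}\},\qquad 0\le b\le m .
\end{equation}
The sum of \eqref{aone} and the case $b=m$ of \eqref{atwo} is
$L_m\{\Pntr_{2m+1}\}$, so $E_2$ is as stated.

Finally, $\rho(vH)=pT$ has as a basis the monomials of $T$ with $a\ge2$.
Their preimages form a basis of $vH$, and they agree with the monomials of
\eqref{atwo} up to terms of higher order. The monomials of $T$ with $a=1$
form a basis of $T/pT$, so \eqref{aone} maps isomorphically onto $H/vH$.
Theorem \ref{odd} now follows from proposition \ref{higher}, as does
theorem \ref{inj} for both parities of $n$.
\end{proof}

\begin{remark}
For $n=2m+1$, the lowest terms \eqref{lead} also give the shorter
description
$H=\F[[\Pntr_1,\Pntr_2,\Pntr_4,\ldots,\Pntr_{2m}]]\{\Pntr_{2m+1}\}$.
\end{remark}

\begin{remark}\label{graded}
For $\wedge^n\cp$, let $\rho$ denote the substitution $u_i\mapsto u$ of
section \ref{secsmash}. In all three cases $\rho$ does not lower order,
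and it takes our basis of $H$ to series of the same orders with
independent lowest terms. So a class whose expansion in that basis begins
in order $d$ has no representative of order greater than $d$. The
filtration that $E_2$ inherits from the order filtration of $E_1$ is
therefore the filtration by the order of the basis monomials. It follows
that the lists in theorems \ref{smash}--\ref{odd} also describe the
associated graded objects.
\end{remark}

\begin{remark}\label{xone}
The $x^1$-torsion generators are the image of $d_1$, and this is now
determined as well. Let $a\in A_\Lambda$. For odd $j$, the element
$v_2^ja$ is in the image exactly when $\bar a=-a$, because $\hat H^1=0$.
For even $j$, it is in the image exactly when $\bar a=a$ and $\rho$ sends
the class of $a$ in $H$ to zero.
\end{remark}

\end{document}
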